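\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\CHh}{\widehat{\operatorname{CH}}{}^1_{\R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Naive}{\operatorname{Naive}}
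\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[Arithmetic Siegel--Weil formula by restriction to the cusps]
{The arithmetic Siegel--Weil formula on $X_0(N)$ by restriction to the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Du and Yang on the modular curve
$X_0(N)$ with $N$ square free: the arithmetic Siegel--Weil formula, and the
modularity of the arithmetic theta function. Both are deduced from the fact that
every coefficient of the arithmetic theta function has height zero along every
cusp. The proof needs no generalized Delta function, no Kronecker limit formula
of level $N$, and no formula for the self-intersection of the Hodge bundle.
\end{abstract}

\maketitle

\section{Introduction}

Special values of Eisenstein series are often degrees or volumes, and their
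derivatives are often heights. The prototype is Kronecker's limit formula. With
the normalizations of Section \ref{sect:Kronecker}, it reads
\begin{equation}\label{eq:Kronecker}
\frac{\zeta^*(2s)}{\zeta^*(s)}E(z,s)
=\frac12-\frac{s-1}{12}\log\|\Delta(z)\|+O\big((s-1)^2\big).
\end{equation}
Kudla, Rapoport and Yang \cite{KRYComp} found a counterpart in weight $3/2$. They
formed a generating series of arithmetic divisors on a compact Shimura curve, and
identified its degree and its Hodge height with the value and the derivative of
one Eisenstein series. The series itself is shown to be modular in
\cite[Chapter 4]{KRYBook}. The height formula for $X_0(1)$, due to Kudla and
Yang, appears in \cite{Ya}. Bruinier and Funke \cite{BF} explained it as the
theta lift of \eqref{eq:Kronecker}.

Du and Yang \cite{DY} proved the height formula and the modularity on $X_0(N)$
for all square free $N$. The difficulty lies at the cusps, where Kudla's Green
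functions and the Hodge metric are both singular. Zhu \cite{Zhu} treated a scalar
valued series at arbitrary level. He uses local densities on the analytic side,
and on the geometric side he keeps the generalized Delta function of \cite{DY} and
computes the intersections of vertical components. Du \cite{Du} has since used
that series in a doubling formula. Modularity on open orthogonal Shimura varieties
can also be reached by combining the arithmetic of Borcherds products \cite{HM}
with the comparison of Green functions in \cite{ES}. Our aim is a short proof of
the two theorems of \cite{DY}, in their vector valued form and for all Fourier
coefficients. We begin by stating them.

Fix a square free integer $N\ge1$. Let $V$ be the space of rational $2\times2$
matrices of trace zero, with quadratic form $Q(w)=N\det w$ and bilinear form given
by $(w,w)=2Q(w)$. Write
$$
[a,b,c]=\begin{pmatrix} b/2N&-a/N\\ c&-b/2N\end{pmatrix},
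\qquad Q([a,b,c])=ac-\frac{b^2}{4N}.
$$
The vectors with $a,c\in\Z$ and $b\in2N\Z$ form an even lattice $L$, and those
with $a,b,c\in\Z$ form its dual $L^\sharp$. Let $\mu_b\in L^\sharp/L$ be the class
of $[0,b,0]$. For $\mu\in L^\sharp/L$ and $n\in Q(\mu)+\Z$, let $L_\mu[n]$ be the
set of $w\in\mu+L$ with $Q(w)=n$. As $N$ is square free, $n=0$ occurs only for
$\mu=0$. We use two variables $z=x+iy$ and $\tau=u+iv$ in the upper half plane
$\HH$, and write $e(t)=e^{2\pi it}$, $q_z=e(z)$, $q_\tau^n=e(n\tau)$. Put
$$
w(z)=\frac1{\sqrt N y}\begin{pmatrix}-x&z\bar z\\-1&x\end{pmatrix},
\qquad R(w,z)=\frac12(w,w(z))^2-2Q(w).
$$
If $Q(w)>0$, then $R(w,\cdot)$ has a single zero $z_w\in\HH$. For $n>0$, the sum
of the points $z_w$ over $w\in L_\mu[n]$ descends to the Heegner divisor
$Z(n,\mu)$ on the orbifold $X=X_0(N)$, which is defined over $\Q$ \cite{GKZ}. For
$n\le0$ set $Z(n,\mu)=0$. Kudla's Green function \cite{Ku} is
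$$
\Xi(n,\mu,v)(z)=\sum_{0\ne w\in L_\mu[n]}\beta_1\big(2\pi vR(w,z)\big),
\qquad \beta_s(r)=\int_1^\infty e^{-rt}t^{-s}\,dt .
$$
If $P$ is a cusp with local parameter $q_P$, let $g(n,\mu,v,P)$ be the limit of
$-\Xi(n,\mu,v)/\log|q_P|^2$ at $P$. We will see that this limit exists, and that
it is zero unless $-4Nn$ is a square.

Let $\cX=\cX_0(N)$ be the regular modular stack over $\Z$. As in \cite{DY}, a
point with automorphism group $G$ is counted with weight $2/|G|$. Let $\cZ(n,\mu)$
and $\cP$ be the Zariski closures of $Z(n,\mu)$ and $P$. For $p\mid N$, let
$\cX_p^\infty$ and $\cX_p^0$ be the components of the fiber at $p$ that meet
$\cP_\infty$ and $\cP_0$ respectively. Let $\widehat\omega_N$ be the Hodge bundle,
metrized so that a modular form $f$ of weight $k$ has norm
\begin{equation}\label{eq:metric}
\|f(z)\|=|f(z)|\,(e^{-\kappa}y)^{k/2},\qquad
\kappa=\tfrac12(\gamma_{\mathrm E}-\log4\pi).
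\end{equation}
Here $\gamma_{\mathrm E}$ is Euler's constant, and $e^{-\kappa}$ is the number
written $4\pi e^{-C}$ in \cite{DY}. With $a(f)=(0,f)$, define
$$
\hZ(n,\mu,v)^{\Naive}=\Big(\cZ(n,\mu)+\sum_{P\text{ cusp}}g(n,\mu,v,P)\,\cP,\
\Xi(n,\mu,v)\Big),
$$
and put $\hZ(n,\mu,v)=\hZ(n,\mu,v)^{\Naive}$ for $n\neq0$, and
\begin{equation}\label{eq:constant}
\hZ(0,0,v)=\hZ(0,0,v)^{\Naive}-2\widehat\omega_N-\sum_{p\mid N}\cX_p^0
-a\Big(\log\frac vN\Big).
\end{equation}
Finally, let $\Gamma'$ be the metaplectic cover of $\SL_2(\Z)$, and let $\rho_L$
be its Weil representation on $\C[L^\sharp/L]=\bigoplus_\mu\C e_\mu$.

\begin{theorem}[{\cite[Theorem 1.1]{DY}}]\label{theo:modularity}
The classes $\hZ(n,\mu,v)$ lie in the Gillet--Soul\'e group $\CHh(\cX)$, and
$$
\widehat\phi(\tau)=\sum_{\mu\in L^\sharp/L}\ \sum_{n\in Q(\mu)+\Z}
\hZ(n,\mu,v)\,q_\tau^n\,e_\mu
$$
is a modular form of weight $3/2$ for $(\Gamma',\rho_L)$ with values in
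$\C[L^\sharp/L]\otimes_\R\CHh(\cX)$.
\end{theorem}

More precisely, $\CHh(\cX)$ is naturally a Fr\'echet space (Section
\ref{sect:modularity}). We prove that the series converges in this topology, and
that its sum is real analytic and obeys the transformation law of weight $3/2$.

Let $\Gamma'_\infty\subset\Gamma'$ be the inverse image of
$\{\kzxz1m01:m\in\Z\}$, so that $\Gamma_\infty'\backslash\Gamma'$ is indexed by
the coprime bottom rows $(c,d)$. Define
\begin{align*}
E_L(\tau,s)&=\sum_{\gamma'\in\Gamma'_\infty\backslash\Gamma'}
\big(v^{\frac{s-1}2}e_0\big)\big|_{3/2}\gamma',\\
\mathcal E_L(\tau,s)&=-\frac s{4\pi}\,\zeta^*(2s)\,N^{\frac{1+3s}2}
\prod_{p\mid N}(1-p^{-2s})\,E_L(\tau,s),
\end{align*}
where $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Let $\varphi$ be Euler's
function.

\begin{theorem}[{\cite[Theorem 1.3]{DY}}]\label{theo:main}
One has
\begin{align*}
\langle\widehat\phi(\tau),a(1)\rangle&=\frac12\deg\widehat\phi(\tau)
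=\frac1{\varphi(N)}\mathcal E_L(\tau,1),\\
\langle\widehat\phi(\tau),\cX_p^0\rangle
&=\langle\widehat\phi(\tau),\cX_p^\infty\rangle
=\frac{\log p}{\varphi(N)}\mathcal E_L(\tau,1)\qquad(p\mid N),\\
\langle\widehat\phi(\tau),\widehat\omega_N\rangle
&=\frac1{\varphi(N)}\Big(\mathcal E_L'(\tau,1)
-\sum_{p\mid N}\frac{p\log p}{p-1}\,\mathcal E_L(\tau,1)\Big).
\end{align*}
\end{theorem}

\begin{remark}
Numbered references to \cite{DY} are to the arXiv version of February 2017. The
multiplicities $g(n,\mu,v,P)$ are forced by the Green function, and they are those
of \cite[Corollary 5.5]{DY}. In \cite[Theorem 6.3]{DY} they are given a value
independent of $P$. That value is right when $N$ is $1$ or a prime, but not in
general; see Remark \ref{rem:multiplicity}.
\end{remark}

The proof has two ingredients. The first concerns the Kudla--Millson theta kernel
$\Theta_L(\tau,z)$ of \eqref{eq:Theta}, which is a $(1,1)$-form in $z$, and the
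lifting $I(\tau,f)=\int_Xf(z)\,\Theta_L(\tau,z)$. Although the curve has level
$N$, we lift the Eisenstein series $E(z,s)$ and the discriminant $\Delta$ of level
one.

\begin{theorem}[Theta lifting]\label{theo:lift}
Put $\mathcal F(\tau,s)=\mathcal E_L(\tau,s)\prod_{p\mid N}(p^s-1)^{-1}$. Then
$$
\frac{\zeta^*(2s)}{\zeta^*(s)}\,I\big(\tau,E(\cdot,s)\big)=\mathcal F(\tau,s).
$$
In particular, $I(\tau,1)=2\mathcal F(\tau,1)$ and
$I(\tau,\log\|\Delta\|)=-12\mathcal F'(\tau,1)$.
\end{theorem}

The right side of the last formula in Theorem \ref{theo:main} is exactly
$\mathcal F'(\tau,1)$. So one has to show that the arithmetic intersection is
given by its archimedean integral alone. This follows from the second ingredient,
in which $h(\hZ,\mathcal D)$ denotes the arithmetic degree of the restriction of a
class $\hZ$ to a divisor $\mathcal D$.

\begin{theorem}[Restriction to the cusps]\label{theo:cusp}
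Every class $\hZ=\hZ(n,\mu,v)$ lies in $\CHh(\cX)$ and has the following
properties.
\begin{enumerate}
\item Its curvature $c_1(\hZ)$ is the coefficient of $q_\tau^ne_\mu$ in $\Theta_L$.
\item $h(\hZ,\cP)=0$ for every cusp $P$.
\item $h(\hZ,\cX_p^0)=h(\hZ,\cX_p^\infty)$ for every $p\mid N$.
\end{enumerate}
\end{theorem}

The divisor of $\Delta$ is supported on the cusps, so (2) gives the arithmetic
Siegel--Weil formula at once. Moreover, a class satisfying (2) and (3) is a
continuous linear function of its curvature and its image in the Jacobian. Hence
$\widehat\phi$ inherits its modularity from $\Theta_L$ and from the
Gross--Kohnen--Zagier series.

This removes most of the computations in \cite{DY}. We do not need the form
$\Delta_N$, its limit formula or the scattering constant, nor the count of orbits
of vectors at a cusp. We also avoid regularized star products, the value of
$\langle\widehat\omega_N,\widehat\omega_N\rangle$, the mass formula for
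supersingular points, and the spectral expansion. In addition, Theorem
\ref{theo:modularity} no longer depends on Theorem \ref{theo:main}.

Several steps are borrowed, although we prove them again. The unfolding in Part 1
is the method of \cite{Bo1}, as used in \cite{BF} and \cite[Section 2]{DY}. Poisson
summation for $\beta_1$ and the limiting constants at the cusps occur in
\cite[Section 5]{DY}, and the proof of (3) by the Fricke involution is that of
\cite[Proposition 6.8]{DY}. What we add is to read those constants as the
vanishing statement (2), and to base both theorems on it. Describing an arithmetic
class by coordinates goes back to \cite[Chapter 4]{KRYBook}. Closest to Section
\ref{sect:modularity} is \cite{Du}, where the nonpositive coefficients of the
scalar series are matched with those of a modular completion through finite
intersections, curvature and discriminant heights. On the generic fiber, Heegner
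divisors rigidified at the cusps were studied by Bruinier and Li \cite{BL}.

The paper has two parts. Part 1 is analytic and proves Theorem \ref{theo:lift}. In
Part 2, Section \ref{sect:model} recalls the integral model and the intersection
pairing, and Section \ref{sect:Green} studies the Green function at one cusp.
Theorems \ref{theo:cusp} and \ref{theo:main} are proved in Section
\ref{sect:proof}, and Theorem \ref{theo:modularity} in Section
\ref{sect:modularity}. Apart from standard facts, which are stated where they are
used, we quote Kronecker's classical formula and the Gross--Kohnen--Zagier theorem.
The latter is needed only for Theorem \ref{theo:modularity}, where it plays the
same role as in \cite{DY}.

\part{Theta lifting and the classical limit formula}

\section{Set-up and the theta kernel}\label{sect:theta}

An element of $\Gamma'$ is a pair $\gamma'=(\gamma,\phi)$, where
$\gamma=\kzxz abcd\in\SL_2(\Z)$ and $\phi$ is a holomorphic square root of
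$c\tau+d$. On the generators $T=(\kzxz1101,1)$ and $S=(\kzxz0{-1}10,\sqrt\tau)$,
the Weil representation is
$$
\rho_L(T)e_\mu=e(Q(\mu))e_\mu,\qquad
\rho_L(S)e_\mu=\frac{e(1/8)}{\sqrt{2N}}\sum_{\mu'}e(-(\mu,\mu'))e_{\mu'} .
$$
We put $(f|_{3/2}\gamma')(\tau)=\phi(\tau)^{-3}\rho_L(\gamma')^{-1}f(\gamma\tau)$.
Throughout the paper,
$$
\Omega=\frac{dx\wedge dy}{y^2},\qquad \lambda=y\sqrt{N/v}.
$$
For $w=[a,b,c]$, the definitions give
\begin{align}
(w,w(z))&=-\frac{a-bx+Nc|z|^2}{\sqrt N y},\label{eq:linear}\\
2R(w,z)&=\frac{|a-bz+Ncz^2|^2}{Ny^2},\label{eq:R}\\
2R(w,z)+2Q(w)&=\frac{(a-bx+Ncx^2)^2}{Ny^2}+\frac{(b-2Ncx)^2}{2N}+Nc^2y^2.
\label{eq:majorant}
\end{align}
The theta kernel of Kudla and Millson \cite{KMi} is
\begin{equation}\label{eq:Theta}
\Theta_L(\tau,z)=\sum_{w\in L^\sharp}\Big(v\,(w,w(z))^2-\frac1{2\pi}\Big)
e^{-2\pi vR(w,z)}\,q_\tau^{Q(w)}\,e_{w+L}\;\Omega .
\end{equation}
The form \eqref{eq:majorant} is positive definite in $w$. So this series converges
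locally uniformly with all derivatives, and so does the series for $\Xi(n,\mu,v)$
apart from its locally finitely many singular terms.

For $M\mid N$, the matrices of determinant $M$ in $\kzxz{M\Z}{\Z}{N\Z}{M\Z}$ form
one coset $\Gamma_0(N)W_M$. We take $W_N=\kzxz0{-1}N0$. The $W_M$ normalize the
order $\mathcal O=\kzxz\Z\Z{N\Z}\Z$ and induce the Atkin--Lehner involutions of
$X$. Since $N$ is square free, they permute the cusps transitively. The group
$\GL_2^+(\R)$ acts on $V_\R$ by conjugation, preserving $Q$, and
$w(\gamma z)=\gamma\cdot w(z)$. As $2NL^\sharp=V\cap(\Z+2\mathcal O)$, each $W_M$
preserves $L^\sharp$ and hence $L$. On $L^\sharp/L$, the group $\Gamma_0(N)$ acts
trivially and $W_N$ acts by $-1$. Put $W_Me_\mu=e_{W_M\mu}$. Reindexing the sums
shows that $\Theta_L$ and $\Xi$ are $\Gamma_0(N)$-invariant, and that
\begin{equation}\label{eq:AL}
W_M^*\Theta_L=W_M\Theta_L,\qquad W_M^*\,\Xi(n,\mu,v)=\Xi(n,W_M^{-1}\mu,v),
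\end{equation}
where $W_M^*$ is pullback in $z$. Thus we will only have to work at the cusp
$P_\infty$.

Call a smooth function $f(z)$ of period $1$ on a half plane $y>y_0$
\emph{negligible} if $f$ and each of its partial derivatives is
$O(e^{-\epsilon y^2})$ as $y\to\infty$, for some $\epsilon>0$. Passing from $z$ to
$q_z$ only introduces powers of $|q_z|^{-1}=e^{2\pi y}$. So in this case $f$ and
$f\Omega$ extend smoothly to $q_z=0$ and vanish there.

For a row vector $\xi=(\alpha,\beta)\in\R^2$, put
$$
\vartheta(\tau,\xi)=\sum_{b\in\Z}
e\Big(-\bar\tau\,\frac{(b-2N\alpha)^2}{4N}+b\beta-N\alpha\beta\Big)e_{\mu_b}.
$$

\begin{lemma}\label{lem:unary}
For $\gamma'=(\gamma,\phi)\in\Gamma'$, one has
$\vartheta(\gamma\tau,\xi)=\overline{\phi(\tau)}\,\rho_L(\gamma')\,
\vartheta(\tau,\xi\gamma)$.
\end{lemma}

\begin{proof}
The identity is stable under products and inverses, so we check $T$ and $S$. For
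$T$, both sides multiply the $b$-th term by $e(-b^2/4N+b\alpha-N\alpha^2)$. For
$S$, the $\mu_r$-component of the left side is the sum over $t\in r+2N\Z$ of
$f(t)=e\big((t-2N\alpha)^2/(4N\bar\tau)+t\beta-N\alpha\beta\big)$. By Poisson
summation it equals
$\frac1{2N}\sum_{b\in\Z}e(\frac{rb}{2N})\int_\R f(t)e(-\frac{bt}{2N})\,dt$. The
Gaussian integral is
$$
e(1/8)\sqrt{2N}\ \overline{\sqrt\tau}\
e\Big(-\bar\tau\,\frac{(b-2N\beta)^2}{4N}-b\alpha+N\alpha\beta\Big).
$$
This gives the claim, because $\xi S=(\beta,-\alpha)$ and $(\mu_r,\mu_b)=-rb/2N$.
\end{proof}

\begin{proposition}\label{prop:Poincare}
For $\xi=(c,d)\in\Z^2$, put
$$
\Psi_\xi(\tau,z)=-\lambda^3(c\bar\tau+d)^2e^{-\pi\lambda^2|c\tau+d|^2}\,
\vartheta(\tau,x\xi).
$$
Then $\Theta_L=\sum_{\xi\ne0}\Psi_\xi\,\Omega$, and
$\Psi_\xi|_{3/2}\gamma'=\Psi_{\xi\gamma}$ for all $\gamma'\in\Gamma'$.
\end{proposition}

\begin{proof}
For $w=[a,b,c]$ let $t=a-bx+Nc|z|^2$. Then $Q(w)=ct-Nc^2y^2-(b-2Ncx)^2/4N$, and
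the scalar factor of the $w$-th term in \eqref{eq:Theta} is
$f(t)\,e(Q(w)\bar\tau)$, where
$$
f(t)=\Big(\frac{t^2}{\lambda^2}-\frac1{2\pi}\Big)e^{-\pi t^2/\lambda^2}
=\frac{\lambda^2}{4\pi^2}\,\frac{d^2}{dt^2}\,e^{-\pi t^2/\lambda^2}.
$$
Hence $\int_\R f(t)e(\eta t)\,dt=-\lambda^3\eta^2e^{-\pi\lambda^2\eta^2}$ for
$\eta\in\C$. Poisson summation in $a$ yields
$$
\sum_{a\in\Z}f(t)e(c\bar\tau t)
=-\lambda^3\sum_{d\in\Z}(c\bar\tau+d)^2e^{-\pi\lambda^2(c\bar\tau+d)^2}
e\big(bdx-Ncd|z|^2\big).
$$
Multiply by $e\big(-\bar\tau Nc^2y^2-\bar\tau(b-2Ncx)^2/4N\big)$. As
$Ny^2=v\lambda^2$, the exponentials containing $y$ combine to
$$
e^{-\pi\lambda^2(c\bar\tau+d)^2}\,e\big(-v\lambda^2c(c\bar\tau+d)\big)
=e^{-\pi\lambda^2|c\tau+d|^2},
$$
and the others form the $b$-th term of $\vartheta(\tau,x\xi)$. Summing over $b$
and $c$ proves the first claim.

Replacing $\tau$ by $\gamma\tau$ multiplies $\lambda$ by $\phi\bar\phi$, and turns
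$c\tau+d$ into $\phi^{-2}(c'\tau+d')$ with $(c',d')=\xi\gamma$. By Lemma
\ref{lem:unary}, $\Psi_\xi(\gamma\tau,z)$ is therefore
$\rho_L(\gamma')\Psi_{\xi\gamma}(\tau,z)$ times
$(\phi\bar\phi)^3\bar\phi^{-4}\bar\phi=\phi^3$.
\end{proof}

\begin{corollary}\label{cor:theta}
The kernel $\Theta_L$ is invariant under $|_{3/2}\Gamma'$, and $\Theta_L/\Omega$ is
negligible. The map $\tau\mapsto\Theta_L(\tau,\cdot)$ is real analytic with values
in the smooth forms on the compact curve $X$. Its Fourier series in $u$ converges
in the $C^\infty$ topology on $X$, locally uniformly in $\tau$.
\end{corollary}

\begin{proof}
The invariance is clear from the proposition. In $\Psi_\xi$, replace $\bar\tau$ by
an independent variable $\tau'$ and $v$ by $(\tau-\tau')/2i$, with $(\tau,\tau')$
close to a given point $(\tau_0,\bar\tau_0)$. The result is holomorphic in
$(\tau,\tau')$. The real part of the form $(c\tau+d)(c\tau'+d)/v$ in $(c,d)$ stays
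uniformly positive definite. The function $\vartheta$ is bounded, and its
derivatives in $\xi$ grow at most polynomially. So for $|x|\le1$ and $y\ge y_0>0$,
every derivative of $\Psi_\xi$ in $x$ and $y$ is $O(e^{-\epsilon(c^2+d^2)y^2})$,
uniformly in $(\tau,\tau')$. Thus the sum is negligible, and
$\sum\Psi_\xi\Omega$ converges in $C^\infty$ on the disc $|q_z|<1$. The other cusps
follow from \eqref{eq:AL}. The last statement holds for any smooth periodic map to
a Fr\'echet space, by integration by parts in $u$.
\end{proof}

\section{Lifting the Kronecker limit formula}\label{sect:Kronecker}

Let $E(z,s)=\frac12\sum y^s|cz+d|^{-2s}$, summed over all coprime pairs $(c,d)$,
and let $E_N(z,s)$ be the part of this sum with $N\mid c$. Let
$\Delta=q_z\prod_{m\ge1}(1-q_z^m)^{24}$. We use two classical facts. The function
$(s-1)E(z,s)$ is holomorphic for $\Re s>1/2$, and has polynomial growth in $y$
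locally uniformly in $s$. And Kronecker's first limit formula
\cite[Chapter 1]{Si} says
$$
\zeta^*(2s)E(z,s)=\frac1{2(s-1)}+\kappa-\frac1{12}\log\big(y^6|\Delta(z)|\big)
+O(s-1).
$$
We have $\zeta^*(s)=(s-1)^{-1}+\kappa+O(s-1)$ and
$\log\|\Delta\|=\log(y^6|\Delta|)-6\kappa$. So the right side is
$\frac12\zeta^*(s)-\frac1{12}\log\|\Delta\|+O(s-1)$, which is
\eqref{eq:Kronecker}.

\begin{proof}[\bf Proof of Theorem \ref{theo:lift}]
Assume first that $\Re s>2$. Unfolding gives
$$
I(\tau,E_N(\cdot,s))=\sum_{\xi\ne0}\int_0^\infty\!\!\int_0^1
\Psi_\xi(\tau,z)\,y^{s-2}\,dx\,dy .
$$
The interchange is allowed, since $\vartheta$ is bounded and so the absolute value
of the $\xi$-th integrand has integral $O(|c\tau+d|^{-\Re s})$. For $\xi=(0,m)$
with $m\ge1$, the integral over $x$ keeps only the term $b=0$ of $\vartheta$. This
$\xi$ therefore contributes
$$
-\Big(\frac vN\Big)^{\frac{s-1}2}m^2\int_0^\infty\lambda^{s+1}
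e^{-\pi m^2\lambda^2}d\lambda\ e_0
=-\frac s{4\pi}\,\frac{\pi^{-s/2}\Gamma(s/2)}{m^s}
\Big(\frac vN\Big)^{\frac{s-1}2}e_0 .
$$
Every $\xi\ne0$ is uniquely of the form $(0,m)\gamma$ with $m\ge1$ and
$\gamma'\in\Gamma'_\infty\backslash\Gamma'$. By Proposition \ref{prop:Poincare},
\begin{equation}\label{eq:unfolded}
I(\tau,E_N(\cdot,s))=-\frac s{4\pi}\,\zeta^*(s)\,N^{\frac{1-s}2}E_L(\tau,s).
\end{equation}

The bottom rows in $\Gamma_0(N)W_M$ are the vectors $M(c,d)$ with $c,d$ coprime
and $\gcd(c,N)=N/M$. Such a matrix sends $z$ to a point with imaginary part
$y/(M|cz+d|^2)$. Sorting the pairs $(c,d)$ by $\gcd(c,N)$, we get
$$
E(z,s)=\sum_{M\mid N}M^sE_N(W_Mz,s).
$$
By \eqref{eq:AL}, $I(\tau,f\circ W_M)=W_M^{-1}I(\tau,f)$. The operator $W_M$
commutes with $\rho_L$ and fixes $e_0$, so it fixes $E_L$. Hence
$I(\tau,E(\cdot,s))$ is $\prod_{p\mid N}(p^s+1)$ times \eqref{eq:unfolded}. On the
other hand, the definition of $\mathcal E_L$ gives
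$$
\mathcal F(\tau,s)=-\frac s{4\pi}\,\zeta^*(2s)\,N^{\frac{1-s}2}
\prod_{p\mid N}(p^s+1)\,E_L(\tau,s).
$$
This proves the first identity for $\Re s>2$. Since $\Theta_L$ decays like
$e^{-\epsilon y^2}$ at every cusp, the left side of that identity is holomorphic
near the ray $s\ge1$ and may be differentiated under the integral sign. Now apply
\eqref{eq:Kronecker}.
\end{proof}

\part{Heights along the cusps and the arithmetic theta function}

\section{The integral model and the intersection pairing}\label{sect:model}

We use the following standard description of $\cX$ for square free $N$; see
\cite[Chapters V--VII]{DR}, \cite[Chapter 13]{KM} and \cite{Co}.
\begin{enumerate}
\item[(a)] $\cX$ is a regular Deligne--Mumford stack, proper and flat over $\Z$.
Its fiber at $p\nmid N$ is smooth and irreducible. Its fiber at $p\mid N$ is
$\cX_p^\infty+\cX_p^0$, and these two components meet, but not at a cusp.
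\item[(b)] The locus of elliptic curves is the complement of the divisors $\cP$,
which are pairwise disjoint. The Tate curve with its subgroup of $N$-th roots of
unity identifies the completion of $\cX$ along $\cP_\infty$ with the quotient of
$\operatorname{Spf}\Z[[q_z]]$ by the trivial action of $\{\pm1\}$.
\item[(c)] Each $W_M$ extends to an automorphism of $\cX$. It exchanges
$\cX_p^\infty$ and $\cX_p^0$ if $p\mid M$, and preserves each of them if
$p\mid N/M$.
\end{enumerate}

Smoothness on $X$ is meant in the orbifold sense, that is, in the coordinate $z$ on
$\HH$ and in $q_P$ at a cusp $P$. Integrals are taken over a fundamental domain,
and $dd^cf=\frac1{4\pi}y^2(f_{xx}+f_{yy})\Omega$. An arithmetic divisor is a pair
$(\cZ,g)$, where $\cZ$ is a real divisor on $\cX$ and $g$ is a real function
invariant under complex conjugation. One requires $g+t\log|q|^2$ to be smooth near
each point, where $q$ is a local parameter and $t$ is the multiplicity of $\cZ$
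there. The group $\CHh(\cX)$ is the quotient by the real span of the pairs
$\widehat\Div(f)=(\Div f,-\log|f|^2)$. The curvature $c_1(\hZ)$ is the smooth form
extending $dd^cg$, and $\deg\hZ=\int_Xc_1(\hZ)$ is the degree of the generic fiber.

The height $h(\hZ,\mathcal D)$ is linear in the class $\hZ\in\CHh(\cX)$ and in the
divisor $\mathcal D$. The Gillet--Soul\'e pairing (\cite{GS}, and
\cite[Chapter 2]{KRYBook} for stacks) is
\begin{equation}\label{eq:pairing}
\langle\hZ,(\mathcal D,g)\rangle=h(\hZ,\mathcal D)+\frac12\int_Xg\,c_1(\hZ).
\end{equation}
Pairing with $\widehat\Div(p)$ gives
\begin{equation}\label{eq:fiber}
h(\hZ,\cX_p^0)+h(\hZ,\cX_p^\infty)=\deg\hZ\cdot\log p\qquad(p\mid N).
\end{equation}

The form $\Delta$ is a section of $\omega_N^{12}$ that vanishes at no elliptic
curve in any characteristic. By (b), $\Div\Delta$ is thus a combination of the
divisors $\cP$, in which $\cP_\infty$ has multiplicity one. We always represent the
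Hodge bundle by
\begin{equation}\label{eq:Hodge}
12\,\widehat\omega_N=\widehat\Delta:=\big(\Div\Delta,\,-\log\|\Delta\|^2\big).
\end{equation}
This Green function has additional terms in $\log(-\log|q_P|^2)$, and the pairing
with it is K\"uhn's extension \cite{Kuhn}. As long as $\hZ$ itself lies in
$\CHh(\cX)$, that extension is still given by \eqref{eq:pairing}. Indeed, write
$g=g_0+f$ with $g_0$ an ordinary Green function. The extension is bilinear, and by
its definition $\langle\hZ,a(f)\rangle=\frac12\int_Xf\,c_1(\hZ)$. We never pair two
singular classes.

\begin{lemma}\label{lem:height}
Let $\hZ=(t\cP_\infty+\cZ',g)$ be an arithmetic divisor such that the support of
$\cZ'$ does not meet $\cP_\infty$. Then
$$
h(\hZ,\cP_\infty)=\frac12\lim_{q_z\to0}\big(g+t\log|q_z|^2\big).
$$
\end{lemma}

\begin{proof}
By linearity we may assume that the divisor has integer coefficients. Let
$\mathbf 1$ be the canonical rational section of its line bundle, so that
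$g=-\log\|\mathbf 1\|^2$. By (b), $q_z^{-t}\mathbf 1$ gives a basis of the pullback
of this bundle along the section $q_z=0$ over $\operatorname{Spec}\Z$. With the
weights $2/|G|$, the height is the arithmetic degree of this pullback. That is the
value of $-\log\|q_z^{-t}\mathbf 1\|$ at $q_z=0$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Let $\widehat{\mathcal H}=\widehat\Delta+6\sum_{p\mid N}\cX_p^0$. For $M\mid N$,
one has
$$
W_M^*\widehat{\mathcal H}-\widehat{\mathcal H}=\widehat\Div(f_M),
\qquad f_M(z)=M^6\,\frac{\Delta(Mz)}{\Delta(z)} .
$$
\end{lemma}

\begin{proof}
The modular function $f_M$ has a rational $q_z$-expansion, so it is a rational
function on $\cX$. Since $W_M\in\SL_2(\Z)\kzxz M001$, we have
$\|\Delta(W_Mz)\|=\|\Delta(Mz)\|=|f_M(z)|\,\|\Delta(z)\|$, where $\|\Delta(\cdot)\|$
is viewed as a function on $\HH$. So the two sides have the same Green function,
and hence the same horizontal part.

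The expansions of $f_M$ and of $f_M\circ W_N=M^{-6}\Delta(Nz/M)/\Delta(Nz)$ lie in
$M^6\Z((q_z))^\times$ and $M^{-6}\Z((q_z))^\times$ respectively. By (b), they give
the orders of these two functions along the vertical components that meet
$\cP_\infty$. By (a) and (c), the vertical part of $\Div f_M$ is therefore
$6\sum_{p\mid M}(\cX_p^\infty-\cX_p^0)$. By (c), this is also the vertical part of
the left side.
\end{proof}

\section{Kudla's Green function at the cusp $P_\infty$}\label{sect:Green}

We first check the Green equation on the open curve, which is due to Kudla
\cite[Section 11]{Ku}.

\begin{lemma}\label{lem:Green}
Away from the cusps, $\Xi(n,\mu,v)$ is a Green function for $Z(n,\mu)$. Its
curvature is the contribution of the vectors $w\ne0$ to the coefficient of
$q_\tau^ne_\mu$ in \eqref{eq:Theta}.
\end{lemma}

\begin{proof}
The function $\beta_1(t)+\log t$ is entire, so \eqref{eq:R} gives the right
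singularities. The substitution $[a,b,c]\mapsto[-a,b,-c]$ shows invariance under
$z\mapsto-\bar z$. By \eqref{eq:linear}, the function $\ell=(w,w(z))$ with
$Q(w)=n$ satisfies
$$
y^2(\ell_{xx}+\ell_{yy})=2\ell,\qquad y^2(\ell_x^2+\ell_y^2)=\ell^2-4n=2R(w,z).
$$
Hence $dd^cF(\ell)=\frac1{4\pi}\big((\ell^2-4n)F'(\ell)\big)'\,\Omega$. For
$F(\ell)=\beta_1(\pi v(\ell^2-4n))$ we have
$(\ell^2-4n)F'(\ell)=-2\ell e^{-2\pi vR}$, and so
$dd^cF(\ell)=(v\ell^2-\frac1{2\pi})e^{-2\pi vR}\,\Omega$.
\end{proof}

For $\lambda>0$ and $\eta=\eta_1+i\eta_2\in\C$, put
$$
r(\lambda,\eta)=\lambda\sum_{m\ne0}e(m\eta_1)\int_0^1
e^{-\pi t\eta_2^2/\lambda^2-\pi m^2\lambda^2/t}\,t^{-3/2}\,dt .
$$

\begin{lemma}\label{lem:beta}
For $\lambda>0$ and $\eta_2>0$, one has
\begin{align}
\sum_{a\in\Z}\beta_1\Big(\frac{\pi|a-\eta|^2}{\lambda^2}\Big)
&=\lambda\,\beta_{3/2}\Big(\frac{\pi\eta_2^2}{\lambda^2}\Big)
-\log|1-e(\eta)|^2-r(\lambda,\eta),\label{eq:beta1}\\
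\sum_{a\ne0}\beta_1\Big(\frac{\pi a^2}{\lambda^2}\Big)
&=2\lambda-2\log(e^{-\kappa}\lambda)-r(\lambda,0).\label{eq:beta2}
\end{align}
\end{lemma}

\begin{proof}
Multiply the theta inversion formula
$$
\sum_{a\in\Z}e^{-\pi t(a-\eta_1)^2/\lambda^2}
=\lambda t^{-1/2}\sum_{m\in\Z}e(m\eta_1)e^{-\pi m^2\lambda^2/t}
$$
by $e^{-\pi t\eta_2^2/\lambda^2}\,dt/t$ and integrate over $t\ge1$. The term $m=0$
gives the first term of \eqref{eq:beta1}. For $m\neq0$, write
$\int_1^\infty=\int_0^\infty-\int_0^1$ and use
$\int_0^\infty e^{-At-B/t}t^{-3/2}dt=\sqrt{\pi/B}\,e^{-2\sqrt{AB}}$. The complete
integrals contribute the absolutely convergent series
$$
\sum_{m\ne0}\frac{e(m\eta_1)e^{-2\pi|m|\eta_2}}{|m|}=-\log|1-e(\eta)|^2 .
$$
This proves \eqref{eq:beta1}. Now move the term $a=0$ to the right and let
$\eta\to0$. We have $\beta_{3/2}(0)=2$ and
$\beta_1(t)=-\gamma_{\mathrm E}-\log t+O(t)$. The latter gives
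$$
-\log|1-e(\eta)|^2-\beta_1(\pi|\eta|^2/\lambda^2)\longrightarrow
\gamma_{\mathrm E}-\log4\pi-2\log\lambda=-2\log(e^{-\kappa}\lambda),
$$
and \eqref{eq:beta2} follows.
\end{proof}

Let $B(n,\mu)=\{b\in\Z:\ b^2=-4Nn,\ \mu_b=\mu\}$, a set with at most two elements.
Recall that
\begin{equation}\label{eq:lambda}
\lambda=y\sqrt{N/v}=-\frac{\sqrt N}{4\pi\sqrt v}\,\log|q_z|^2 .
\end{equation}

\begin{proposition}\label{prop:asymptotic}
Up to negligible functions of $z$, one has
\begin{align*}
\Xi(n,\mu,v)&=\sum_{b\in B(n,\mu)}
\Big(\lambda\,\beta_{3/2}(-4\pi nv)-\log\big|1-q_z^{|b|}\big|^2\Big)
\qquad(n\ne0),\\
\Xi(0,0,v)&=2\lambda-2\log(e^{-\kappa}\lambda).
\end{align*}
\end{proposition}

\begin{proof}
Consider first the vectors $w=[a,b,c]\in L_\mu[n]$ with $c\ne0$. Their sum has
period $1$ in $z$. For them, $a$ is determined by $(b,c)$, and $|a|\le|n|+b^2$. By
\eqref{eq:majorant}, $R(w,z)\ge\epsilon(b^2+c^2y^2)$ for $|x|\le1$ and large $y$.
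Each derivative of $R$ is bounded by a polynomial in $|b|,|c|,y$, and $\beta_1(t)$
and its derivatives are $O(e^{-t})$ for $t\ge1$. So these vectors contribute a
negligible function.

The vectors with $c=0$ are the $[a,b,0]$ with $a\in\Z$ and $b\in B(n,\mu)$. For
them, $2\pi vR(w,z)=\pi|a-bz|^2/\lambda^2$ by \eqref{eq:R}. If $n\ne0$, apply
\eqref{eq:beta1} with $\eta=|b|z$, so that $\eta_2^2/\lambda^2=-4nv$. If $n=0$,
apply \eqref{eq:beta2}. In both cases $r(\lambda,|b|z)$ is negligible, because its
integrand and all derivatives of it are bounded by a polynomial in $|m|,y,1/t$
times $e^{-\pi m^2\lambda^2/t}$, with $t\le1$.
\end{proof}

\begin{remark}\label{rem:multiplicity}
By \eqref{eq:AL} and \eqref{eq:lambda}, the limits $g(n,\mu,v,P)$ exist. They
vanish for $n>0$, and for $n\le0$ they are
$$
g(n,\mu,v,W_MP_\infty)=\frac{\sqrt N}{4\pi\sqrt v}\,\beta_{3/2}(-4\pi nv)\,
\big|B(n,W_M^{-1}\mu)\big| .
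$$
If $N$ is $1$ or a prime, or if $\mu=0$, this does not depend on $M$ and agrees
with \cite[Theorem 6.3]{DY}. But take $N=6$, $n=-1/24$ and $\mu=\mu_5$. Then
$L_\mu[n]$ contains $[1,5,1]$, while $B(n,\mu)$ is empty. So the multiplicity at
$P_\infty$ is zero, although $-4Nn$ is a square. The possibility of a zero count
is mentioned in the sequel \cite[Section 4]{DY2}.
\end{remark}

\section{The proof of Theorems \ref{theo:cusp} and \ref{theo:main}}
\label{sect:proof}

\begin{proof}[\bf Proof of Theorem \ref{theo:cusp}]
By \eqref{eq:Hodge}, the constant term \eqref{eq:constant} is represented by
$$
\hZ(0,0,v)^{\Naive}-\tfrac16\widehat{\mathcal H}-a\big(\log(v/N)\big).
$$
The naive divisors are horizontal, so they are determined by their Green
functions. Hence \eqref{eq:AL} and Lemma \ref{lem:invariant} show that
\begin{equation}\label{eq:equivariant}
W_M^*\hZ(n,\mu,v)=\hZ(n,W_M^{-1}\mu,v)
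\end{equation}
up to a multiple of a principal arithmetic divisor.

Let $G$ be the Green function of $\hZ(n,\mu,v)$, and write its divisor as
$t\cP_\infty+\cZ'$ with $\cP_\infty$ not a component of $\cZ'$. We claim that
\begin{equation}\label{eq:vanishing}
G+t\log|q_z|^2\ \text{ is smooth at $q_z=0$ and vanishes there.}
\end{equation}
For $n\ne0$ this is immediate from Proposition \ref{prop:asymptotic} and
\eqref{eq:lambda}. For $n=0$ we have $t=\frac{\sqrt N}{2\pi\sqrt v}-\frac16$ and,
up to a negligible function,
\begin{align*}
G&=\Xi(0,0,v)+\tfrac16\log\|\Delta\|^2-\log(v/N)\\
&=2\lambda-2\log(e^{-\kappa}\lambda)+\tfrac16\log|\Delta|^2
+2\log(e^{-\kappa}y)-\log(v/N)\\
&=2\lambda+\tfrac16\log|\Delta|^2
\ =\ -t\log|q_z|^2+\tfrac16\log|\Delta/q_z|^2 .
\end{align*}
Since $\Delta/q_z=1+O(q_z)$, this proves \eqref{eq:vanishing}.

By \eqref{eq:equivariant} and \eqref{eq:vanishing}, $G$ is an ordinary Green
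function at every cusp. With Lemma \ref{lem:Green}, this shows that
$\hZ(n,\mu,v)\in\CHh(\cX)$. The same lemma gives (1), because
$dd^c\frac16\log\|\Delta\|^2=-\frac1{2\pi}\Omega$ supplies the term $w=0$ of
\eqref{eq:Theta}.

The divisor $\cZ'$ consists of other cusps, of components $\cX_p^0$, and of
closures of CM points. The first two kinds do not meet $\cP_\infty$, by (a) and (b).
Neither does the third, since singular moduli are algebraic integers. Lemma
\ref{lem:height} and \eqref{eq:vanishing} now give
$h(\hZ(n,\mu,v),\cP_\infty)=0$ for all $n$ and $\mu$. The $W_M$ are transitive on
the cusps, so \eqref{eq:equivariant} gives (2).

Finally, $\hZ(n,-\mu,v)=\hZ(n,\mu,v)$, as one sees from $w\mapsto-w$. So this class
is fixed by $W_N^*$. Since $W_N$ exchanges $\cX_p^0$ and $\cX_p^\infty$, we get (3).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo:main}]
Apply \eqref{eq:pairing} to each coefficient of $\widehat\phi$ and sum. The sum and
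the integral may be interchanged by Corollary \ref{cor:theta}, because $1$ and
$\log\|\Delta\|$ are integrable against a smooth volume form on $X$. Theorem
\ref{theo:cusp}(1) and Theorem \ref{theo:lift} give
$$
\langle\widehat\phi(\tau),a(1)\rangle=\tfrac12\deg\widehat\phi(\tau)
=\tfrac12I(\tau,1)=\mathcal F(\tau,1)=\mathcal E_L(\tau,1)/\varphi(N).
$$
The second formula follows from this, \eqref{eq:fiber} and Theorem
\ref{theo:cusp}(3). By Theorem \ref{theo:cusp}(2), every coefficient has height
zero along $\Div\Delta$. Therefore
$$
\langle\widehat\phi(\tau),\widehat\omega_N\rangle
=\tfrac1{12}\langle\widehat\phi(\tau),\widehat\Delta\rangle
=-\tfrac1{12}I(\tau,\log\|\Delta\|)=\mathcal F'(\tau,1).
$$
This is the third formula, since at $s=1$ the product $\prod_{p\mid N}(p^s-1)$ has
value $\varphi(N)$ and logarithmic derivative $\sum_{p\mid N}\frac{p\log p}{p-1}$.
\end{proof}

\section{Modularity of $\widehat\phi$}\label{sect:modularity}

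Let $\MW=J_0(N)(\Q)\otimes\R$, which has finite dimension by the Mordell--Weil
theorem. For $\hZ\in\CHh(\cX)$ with generic fiber $Z$, let $j(\hZ)\in\MW$ be the
class of $Z-(\deg Z)P_\infty$. Let $A(X)$ be the space of smooth real functions on
$X$ that are invariant under complex conjugation. Let $A^{1,1}(X)$ be the space of
smooth real $(1,1)$-forms whose associated measure is invariant. Both carry the
$C^\infty$ topology.

The map $a:A(X)\to\CHh(\cX)$ is injective, because
\begin{equation}\label{eq:af}
c_1(a(f))=dd^cf,\qquad h(a(f),\cP_\infty)=\tfrac12f(P_\infty).
\end{equation}
Suppose that $j(\hZ)=0$ and $\deg\hZ=0$. Subtracting principal divisors makes $\hZ$
vertical. By (a), subtracting multiples of the $\widehat\Div(p)$ then brings it to
the form
\begin{equation}\label{eq:vertical}
\hZ=\sum_{p\mid N}t_p\cX_p^\infty+a(f),\qquad t_p\in\R,\quad f\in A(X).
\end{equation}
So $a(A(X))$ has finite codimension. We give $\CHh(\cX)$ the topology of the direct
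sum of $A(X)$ and a finite dimensional complement. It does not depend on the
complement.

\begin{proposition}\label{prop:rigid}
Let $\mathcal R\subset\CHh(\cX)$ be the subspace of classes with
$h(\hZ,\cP_\infty)=0$ and $h(\hZ,\cX_p^0)=h(\hZ,\cX_p^\infty)$ for all $p\mid N$.
Then
$$
(j,c_1):\mathcal R\longrightarrow\MW\oplus A^{1,1}(X)
$$
is bijective, and its inverse $\Lambda$ is continuous.
\end{proposition}

\begin{proof}
Put $m_p=h(\cX_p^\infty,\cX_p^0)$. It is positive, since the two components meet.
Let $\hZ\in\mathcal R$ lie in the kernel. Then $\deg\hZ=0$, so $\hZ$ has the form
\eqref{eq:vertical}. By \eqref{eq:fiber} and the definition of $\mathcal R$, we have
$0=h(\hZ,\cX_p^0)=t_pm_p$. So all $t_p$ vanish, and \eqref{eq:af} gives $f=0$. This
proves injectivity.

By \eqref{eq:fiber}, the class $\cX_p^\infty$ has height $2m_p\ne0$ along
$\cX_p^0-\cX_p^\infty$. It has height zero along the components over other primes.
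So any class can be moved into $\mathcal R$ by adding multiples of the
$\cX_p^\infty$ and then a multiple of $a(1)$. We can thus choose
$\hD_0\in\mathcal R$ with generic fiber $P_\infty$, and classes
$\hD_1,\dots,\hD_k\in\mathcal R$ of degree zero such that the $j(\hD_i)$ form a
basis of $\MW$.

By Hodge theory on the compact connected orbifold $X$, the operator $dd^c$ maps
$\{f\in A(X):f(P_\infty)=0\}$ bijectively onto the forms in $A^{1,1}(X)$ of
integral zero. Its inverse $\mathcal G$ is continuous by the open mapping theorem.
Given $\sum_{i\geq1}t_i\,j(\hD_i)\in\MW$ and $\nu\in A^{1,1}(X)$, put
$\hD=(\int_X\nu)\hD_0+\sum_{i\ge1}t_i\hD_i$. By \eqref{eq:af}, the class
$$
\hD+a\big(\mathcal G(\nu-c_1(\hD))\big)
$$
lies in $\mathcal R$ and has the required image. It depends continuously on the
$t_i$ and on $\nu$.
\end{proof}

On the generic fiber we quote two results. By the Manin--Drinfeld theorem
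\cite{Dr}, a divisor of degree zero supported on the cusps is zero in $\MW$. The
Gross--Kohnen--Zagier theorem \cite{GKZ}, in the form due to Borcherds
(\cite[Theorem 4.5 and Example 5.1]{Bo2}; see also \cite[Corollary 4.5]{BL}), says
that
$$
\phi_{\MW}(\tau)=\sum_\mu\sum_{n>0}\big[Z(n,\mu)-(\deg Z(n,\mu))P_\infty\big]\,
q_\tau^n\,e_\mu
$$
is a holomorphic cusp form of weight $3/2$ for $(\Gamma',\rho_L)$ with values in
$\C[L^\sharp/L]\otimes_\R\MW$.

\begin{proof}[\bf Proof of Theorem \ref{theo:modularity}]
By Theorem \ref{theo:cusp}, every coefficient of $\widehat\phi$ lies in
$\mathcal R$, and $c_1(\widehat\phi)=\Theta_L$ term by term. For $n\le0$, the
generic fiber of $\hZ(n,\mu,v)$ is supported on the cusps. So
$j(\widehat\phi)=\phi_{\MW}$ term by term. Proposition \ref{prop:rigid} now gives
$$
\widehat\phi(\tau)=(1\otimes\Lambda)\big(\phi_{\MW}(\tau),\,
\Theta_L(\tau,\cdot)\big).
$$
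By the theorem just quoted and Corollary \ref{cor:theta}, both series on the right
converge locally uniformly to real analytic functions invariant under
$|_{3/2}\Gamma'$. The map $\Lambda$ is continuous, linear and independent of
$\tau$, so the same is true of $\widehat\phi$.
\end{proof}

It follows that the image of $\widehat\phi$ under any continuous linear map is
modular. This applies to each component of the decomposition in
\cite[Theorem 8.4]{DY}, so that form of the theorem is included.

\begin{thebibliography}{KRY2}

\bibitem[Bo1]{Bo1} R. Borcherds, \emph{Automorphic forms with singularities on
Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem[Bo2]{Bo2} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher
dimensions}, Duke Math. J. 97 (1999), 219--233; correction, 105 (2000), 183--184.

\bibitem[BF]{BF} J. H. Bruinier and J. Funke, \emph{Traces of CM values of modular
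functions}, J. Reine Angew. Math. 594 (2006), 1--33.

\bibitem[BL]{BL} J. H. Bruinier and Y. Li, \emph{Heegner divisors in generalized
Jacobians and traces of singular moduli}, Algebra Number Theory 10 (2016),
1277--1300; arXiv:1508.07112.

\bibitem[Co]{Co} B. Conrad, \emph{Arithmetic moduli of generalized elliptic
curves}, J. Inst. Math. Jussieu 6 (2007), 209--278.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de
courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{Two theorems on modular curves}, Funct. Anal.
Appl. 7 (1973), 155--156.

\bibitem[Du]{Du} T. Du, \emph{Arithmetic theta products and doubling at arbitrary
level}, arXiv:2611.08243.

\bibitem[DY]{DY} T. Du and T. Yang, \emph{Arithmetic Siegel--Weil formula on
$X_0(N)$}, Adv. Math. 345 (2019), 702--755; arXiv:1702.07917.

\bibitem[DY2]{DY2} T. Du and T. Yang, \emph{Twisted arithmetic Siegel Weil formula
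on $X_0(N)$}, arXiv:1801.01819.

\bibitem[ES]{ES} S. Ehlen and S. Sankaran, \emph{On two arithmetic theta lifts},
Compos. Math. 154 (2018), 2090--2149.

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, \emph{Arithmetic intersection theory},
Publ. Math. IH\'ES 72 (1990), 93--174.

\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and
derivatives of $L$-series II}, Math. Ann. 278 (1987), 497--562.

\bibitem[HM]{HM} B. Howard and K. Madapusi Pera, \emph{Arithmetic of Borcherds
products}, Ast\'erisque 421 (2020), 187--297.

\bibitem[KM]{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves},
Ann. of Math. Stud. 108, Princeton University Press, 1985.

\bibitem[Ku]{Ku} S. Kudla, \emph{Central derivatives of Eisenstein series and
height pairings}, Ann. of Math. 146 (1997), 545--646.

\bibitem[KMi]{KMi} S. Kudla and J. Millson, \emph{The theta correspondence and
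harmonic forms I}, Math. Ann. 274 (1986), 353--378.

\bibitem[KRY1]{KRYComp} S. Kudla, M. Rapoport and T. Yang, \emph{Derivatives of
Eisenstein series and Faltings heights}, Compos. Math. 140 (2004), 887--951.

\bibitem[KRY2]{KRYBook} S. Kudla, M. Rapoport and T. Yang, \emph{Modular forms and
special cycles on Shimura curves}, Ann. of Math. Stud. 161, Princeton University
Press, 2006.

\bibitem[K\"u]{Kuhn} U. K\"uhn, \emph{Generalized arithmetic intersection numbers},
J. Reine Angew. Math. 534 (2001), 209--236.

\bibitem[Si]{Si} C. L. Siegel, \emph{Advanced analytic number theory}, Tata
Institute of Fundamental Research, 1980.

\bibitem[Ya]{Ya} T. Yang, \emph{Faltings heights and the derivative of Zagier's
Eisenstein series}, in Heegner points and Rankin $L$-series, MSRI Publ. 49,
Cambridge University Press, 2004, 271--284.

\bibitem[Zh]{Zhu} B. Zhu, \emph{Arithmetic Siegel--Weil formula on
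$\mathcal X_0(N)$: singular terms}, arXiv:2401.06368.

\end{thebibliography}

\end{document}
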